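\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{mn}{Murnaghan--Nakayama rule}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\ka{\kappa}
\newcommand\ep{\varepsilon}
\newcommand\hf{\tfrac12}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\wt{\operatorname{wt}}
\newcommand\br[1]{\langle #1\rangle}

\title{Semiproportional characters\\ of the alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove Belonogov's conjecture that an alternating group has no pair of semiproportional irreducible characters. More generally we determine all pairs of irreducible characters of the symmetric group which are semiproportional on the even, or on the odd, permutations.
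\end{abstract}

\section{Introduction}

Two distinct irreducible characters of a finite group are never proportional. They are called semiproportional when the group can be cut into two subsets, on each of which they are proportional. For the symmetric group $S_n$, an example is given by a character and its product with the sign, if these are distinct. In 2004 Belonogov~\cite{B1} proved that $S_n$ has no other example. He conjectured that the alternating group $A_n$ has no example at all.

This statement is not suited to induction, because the removal of a cycle may change the sign of a permutation. Belonogov was thus led to the irreducible characters of $S_n$ which are semiproportional on $A_n$, or on $S_n\setminus A_n$. He found infinite families of such pairs, and conjectured that there are no others (his ``Conjecture A''). Reductions and special cases were obtained in a long series of papers, see~\cite{B3,B4,B5}. As far as we know, both conjectures have remained open.

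Here we settle both problems. Theorem 2 states that $A_n$ has no semiproportional irreducible characters. Theorem 6 gives the complete classification on each of the two cosets, which we express in the language of cores. On $A_n$ the pairs are obtained by adding a $3$-hook to a self-conjugate $3$-core. On $S_n\setminus A_n$ they are obtained by adding a $4$-hook to a self-conjugate $4$-core.

We also show that for $n\ge5$ an irreducible character of $A_n$ is determined, up to complex conjugation, by its absolute value (Theorem 4). Other results recovering a character from partial information about its values may be found in~\cite{Wi,CP}.

The analysis of the longest hooks in Section 3 goes back to Belonogov~\cite{B2,B3}. We combine it with two further tools. For even permutations we use a congruence modulo $2$, which carries information from $A_n$ to the whole of $S_n$. For odd permutations we show that the absolute values of a character determine its hook lengths up to an explicit correction, and we compute this invariant with the ``contents'' of the partition. The proof of the first conjecture is complete at the end of Section 5.

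\section{Notations}

All the facts quoted without proof can be found in~\cite[Chapter 2]{JK} and~\cite[Chapter I]{Ma}.

\subsection{Characters}

Let $\la,\mu$ be partitions of $n$. We denote by $\chi^\la_\mu$ the value of the irreducible character $\chi^\la$ on the class of cycle-type $\mu$, and by $z_\mu$ the order of the corresponding centralizer. The class $\mu$ is even or odd according to its sign $\sgn\mu$. For $\ep=\pm1$, let $S_n^\ep$ be the set of permutations with sign $\ep$, and
\[N^\ep(\la)=\{\mu:\ \sgn\mu=\ep,\ \chi^\la_\mu\neq0\}.\]

The conjugate partition $\la'$ satisfies $\chi^{\la'}_\mu=(\sgn\mu)\chi^\la_\mu$. We write $\al\simeq\be$ if $\be\in\{\al,\al'\}$. The orthogonality relations give
\begin{equation}\label{orth}
2\sum_{\sgn\mu=\ep}z_\mu^{-1}\chi^\al_\mu\chi^\be_\mu=\delta_{\al\be}+\ep\,\delta_{\al\be'}.
\end{equation}
In particular $N^\ep(\la)$ is empty if and only if $\la=\la'$ and $\ep=-1$. This includes the empty partition.

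\subsection{Frobenius coordinates}

Let $M(\la)=\{\la_i-i+\hf:\ i\ge1\}$. We write $\la=(P\,|\,Q)$, where $P=\{a_1>\dots>a_d\}$ and $Q=\{b_1>\dots>b_d\}$ are the sets of positive elements of $M(\la)$ and $M(\la')$. Thus our Frobenius coordinates are half-integers, and
\[M(\la)=P\cup\{-b:\ b\in\{\hf,\tfrac32,\dots\}\setminus Q\}.\]
If $x$ exceeds every element of $P$ and $y$ every element of $Q$, we set
\[(x\,|\,y)\cdot\la=(P\cup\{x\}\,|\,Q\cup\{y\}).\]
A nonempty partition is uniquely written $\la=(a_1\,|\,b_1)\cdot\la^\circ$. Its principal class is
\[h(\la)=(a_1+b_1,\dots,a_d+b_d),\qquad \sgn h(\la)=(-1)^{n-d}.\]
A self-conjugate partition is determined by its principal class, which is even.

An $l$-hook of $\la$ is an element $x\in M(\la)$ with $x-l\notin M(\la)$. It is removed by replacing $x$ with $x-l$. This either deletes $a\in P$ and $b\in Q$ with $a+b=l$, or lowers one Frobenius coordinate by $l$. The $l$-hooks correspond to the nodes $(i,j)$ with hook length $h_{ij}=l$, and hook lengths decrease strictly along rows and columns. If $d\ge2$, $s=a_1-a_2$ and $t=b_1-b_2$, we have
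\begin{equation}\label{second}
h_{12}=h_{11}-t,\qquad h_{21}=h_{11}-s,\qquad h_{22}=h_{11}-s-t.
\end{equation}
So the second largest hook length is $h_{11}-\min(s,t)$. It occurs once if $s\ne t$, and twice if $s=t$.

\subsection{Removal of hooks}

\begin{mn}
If $l\cup\rho$ denotes the partition $\rho$ with an additional part $l$, we have
\[\chi^\la_{l\cup\rho}=\sum_\ka\pm\chi^\ka_\rho,\]
where $\ka$ runs over the partitions obtained by removing an $l$-hook $x$ from $\la$. The sign is the parity of the number of elements of $M(\la)$ strictly between $x-l$ and $x$.
\end{mn}

In particular $\chi^\la_{h(\la)}=\pm1$. Suppose that $\al$ and $\be$ have exactly one $l$-hook each. If their characters have the same zeros, or the same absolute values, on $S_n^\ep$, then after removal of these hooks the same is true on the coset with sign $(-1)^{l-1}\ep$. This will be used constantly.

The weight $w=\wt_l(\la)$ is the number of hook lengths divisible by $l$. After $w$ removals of $l$-hooks one reaches the $l$-core $\ka$ of $\la$, which has no $l$-hook. The character $\chi^\la$ vanishes on classes with more than $w$ parts $l$, and~\cite[Section 2.7]{JK}
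\begin{equation}\label{weight}
\chi^\la_{(l^w)\cup\rho}=c\,\chi^\ka_\rho,
\end{equation}
with $c\ne0$ independent of $\rho$.

\subsection{Semiproportional functions}

Two functions on a finite set are proportional if one is a nonzero constant multiple of the other. They are \textit{semiproportional} if they are not proportional, but the set is the disjoint union of two subsets on each of which they are. They have then the same zeros.

Let $f,g$ be semiproportional and orthogonal. Write $f=c_ig$ on the $i$-th subset, and let $m_i$ be the sum of $|g|^2$ over this subset. From $c_1m_1+c_2m_2=0$ and $\|f\|^2=|c_1|^2m_1+|c_2|^2m_2$ we get the known relation
\begin{equation}\label{ratio}
c_1\overline{c_2}=-\|f\|^2/\|g\|^2.
\end{equation}

\section{Leading classes}

Suppose that $N^\ep(\la)$ is not empty. We call its lexicographically largest element the \textit{leading class} of $(\la,\ep)$. These classes were determined in~\cite{B2}, and we give a proof in the form which we need. For positive half-integers $w_1>\dots>w_m$, with $m\ge2$, we set
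\[W(w_1,\dots,w_m)=(w_1,w_3,\dots,w_m\,|\,w_2,w_3,\dots,w_m).\]

\begin{lem}\label{lead}
Let $\la\ne\emptyset$, and let $k$ be the largest part of the leading class of $(\la,\ep)$. Then $\la$ has exactly one $k$-hook. If $\la^*$ is the result of its removal, one of the following holds.
\begin{itemize}
\item[(I)] We have $k=h_{11}$ and $\la^*=\la^\circ$.
\item[(II)] We have $\la\simeq W(w_1,\dots,w_m)$, $\ep=-\sgn h(\la)$, and the leading class is
\[(w_1+w_3,\ w_2+w_4,\ \dots,\ w_{m-2}+w_m,\ w_{m-1}-\hf,\ w_m+\hf).\]
If $m\ge3$, then $\la^*\simeq W(w_2,\dots,w_m)$ is again in case (II), for the sign $(-1)^{k-1}\ep$. If $m=2$, then $\la^*\simeq(w_2\,|\,\hf)$.
\end{itemize}
In both cases $\chi^\la$ takes the value $\pm1$ on the leading class.
\end{lem}
\begin{proof}
The part $h_{11}$ occurs in $N^\ep(\la)$ unless $\la^\circ$ is self-conjugate and $(-1)^{h_{11}-1}\ep=-1$. Assume that we are in this situation, so that $\ep=-\sgn h(\la)$. Since $N^\ep(\la)$ is not empty, we have $a_1\ne b_1$. We may thus take $\la=W(w_1,\dots,w_m)$.

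If $m\ge3$, the second largest hook length is $w_1+w_3$ and occurs once. Its removal gives the conjugate of $W(w_2,\dots,w_m)$. This partition is not self-conjugate, hence $k=w_1+w_3$. The condition on the sign is inherited because $d$ drops by one.

If $m=2$, the second largest hook length is $w_1-\hf$ and occurs once. Its removal gives a column of size $w_2+\hf$, and the class $(w_1-\hf,w_2+\hf)$ has sign $\ep$.

In every case the leading class is obtained by adding the part $k$ to the leading class of $\la^*$. We conclude by induction.
\end{proof}

We shall say that $\la$ has type I or type II, the sign being understood. In type II the leading class determines $w_m,w_{m-1},\dots,w_1$ successively. This proves the first assertion below.

\begin{lem}\label{basic}
Let $\al\not\simeq\be$.
\begin{itemize}
\item[(i)] If $N^\ep(\al)=N^\ep(\be)\neq\emptyset$, then $\al$ and $\be$ are not both of type II.
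\item[(ii)] If $\al,\be$ are not self-conjugate and $\chi^\al,\chi^\be$ are semiproportional on $S_n^\ep$, then $|\chi^\al|=|\chi^\be|$ on $S_n^\ep$.
\end{itemize}
\end{lem}
\begin{proof}
In (ii) both characters have the same zeros, hence the same leading class. By Lemma~\ref{lead} one of the two ratios is $\pm1$. By \eqref{orth} and \eqref{ratio} their product is $-1$.
\end{proof}

\section{Reduction modulo 2}

\begin{lem}\label{two}
Suppose that $\chi^\al\equiv\chi^\be\pmod2$ on the whole of $S_n$, and that $N^\ep(\al)=N^\ep(\be)$ for one sign $\ep$. Then $\al\simeq\be$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The hypotheses survive the conjugation of either partition, and the removal of an $l$-hook which is unique in both. Moreover if one partition has exactly one $l$-hook, with removal $\ka$, its character is $\pm1$ on $l\cup h(\ka)$. By the congruence, \textit{the other partition has an $l$-hook too}.

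This shows first that $\al$ and $\be$ have the same $h_{11}$. By induction $\al^\circ\simeq\be^\circ$, and we may assume $\al^\circ=\be^\circ=\ga$.

Suppose that $\ga$ is empty and $\al\not\simeq\be$. The largest of the four Frobenius coordinates, say $x$, occurs only once. Then one partition has exactly one hook of length $x-\hf$ and the other has none, a contradiction.

Suppose now that $\ga=(u\,|\,v)\cdot\ga^\circ$, and write
\[\al=(u+s\,|\,v+t)\cdot\ga,\qquad \be=(u+s_1\,|\,v+t_1)\cdot\ga,\qquad s+t=s_1+t_1.\]
If $\min(s,t)<\min(s_1,t_1)$, then $s\neq t$. By \eqref{second} the second largest hook length of $\al$ occurs once in $\al$ and not in $\be$, which is impossible. By symmetry we get $\{s,t\}=\{s_1,t_1\}$.

So either $\al=\be$, or we may assume $s=t_1>t=s_1$. In the latter case we remove the unique hooks of length $h_{11}-t$, and obtain
\[(u\,|\,v+t)\cdot\ga^\circ,\qquad (u+t\,|\,v)\cdot\ga^\circ.\]
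These partitions are distinct, so by induction they are conjugate. Therefore $u=v$ and $\ga^\circ$ is self-conjugate, which gives $\be=\al'$.
\end{proof}

\begin{theorem}\label{abs}
If $|\chi^\al|=|\chi^\be|$ on $A_n$, then $\al\simeq\be$.
\end{theorem}
\begin{proof}
The characters of $S_n$ are integer valued and satisfy $\chi(g)\equiv\chi(g^2)\pmod2$. Since $g^2$ is always even, we have $\chi^\al\equiv\chi^\be\pmod2$ on $S_n$. Lemma~\ref{two} applies with $\ep=1$.
\end{proof}

\section{The alternating group}

For $n\ge2$ the irreducible characters of $A_n$ are as follows~\cite[Section 2.5]{JK}. Each pair $\la\ne\la'$ gives one of them, the restriction of $\chi^\la$. Each self-conjugate $\be$ gives two ``split'' characters $\chi^\be_\pm$. They are equal to $\chi^\be/2$, except on the two classes of $A_n$ with cycle-type $h(\be)$. There they take, in opposite orders, the values
\[\zeta_\pm=\tfrac12\big(e\pm\sqrt{e\Pi}\,\big),\]
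where $e=\chi^\be_{h(\be)}=\pm1$, and $\Pi>1$ is the product of the parts of $h(\be)$.

\begin{theorem}\label{main}
The group $A_n$ has no pair of semiproportional irreducible characters.
\end{theorem}
\begin{proof}
Let $\varphi,\psi$ be such a pair, and $a=\psi(1)/\varphi(1)$. By \eqref{ratio}, at each element we have $\psi=a\varphi$ or $\psi=-\varphi/a$.

Suppose that $\psi$ is split, say $\psi=\chi^\be_+$. If $\varphi=\chi^\be_-$, then $a=1$ and $\zeta_+=\pm\zeta_-$, which is false. Otherwise $\varphi$ takes one and the same integer value $c$ on both classes of cycle-type $h(\be)$. Since $\zeta_+\ne\zeta_-$, we have $c\neq0$ and $\{\zeta_+,\zeta_-\}=\{ac,-c/a\}$. Thus $\zeta_\pm$ are rational integers, with sum $\pm1$ and product $-c^2$. Then $c^2$ is the product of two consecutive positive integers, which is impossible.

So neither character is split. They are the restrictions of $\chi^\al$ and $\chi^\be$, with $\al\not\simeq\be$ and neither partition self-conjugate. By Lemma~\ref{basic}(ii) we have $|\chi^\al|=|\chi^\be|$ on $A_n$. This contradicts Theorem~\ref{abs}.
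\end{proof}

\section{Two families}

Let $\ka$ be a self-conjugate $l$-core. Each residue class modulo $l$ has a largest element in $M(\ka)$, and all its smaller elements lie in $M(\ka)$. Denote these largest elements by $r_1>\dots>r_l$. Since $-M(\ka)$ is the complement of $M(\ka)$, we have $r_{l+1-i}=-r_i-l$.

There are $l$ ways of adding an $l$-hook to $\ka$. Let $\la^i$ be obtained by raising $r_i$ to $r_i+l$. It has exactly one $l$-hook, and its conjugate is $\la^{l+1-i}$. For $l=3,4$ we call $\{\al,\be\}$ an \textit{$l$-pair} if $\al\simeq\la^1$ and $\be\simeq\la^2$ for some $\ka$, or conversely. These are the families found by Belonogov.

\begin{lem}\label{fam}
The characters of a $3$-pair are semiproportional on $A_n$. The characters of a $4$-pair are semiproportional on $S_n\setminus A_n$, where they have the same absolute value.
\end{lem}
\begin{proof}
There are $i-1$ elements of $M(\ka)$ strictly between $r_i$ and $r_i+l$. Writing $\chi^i=\chi^{\la^i}$, we thus have $\chi^i_{l\cup\rho}=(-1)^{i-1}\chi^\ka_\rho$. So $\chi^2=-\chi^1$ on the classes having a part $l$.

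In terms of Schur functions and power sums, $\sum_i(-1)^{i-1}s_{\la^i}=p_ls_\ka$. Hence $\sum_i(-1)^{i-1}\chi^i_\mu=0$ if $\mu$ has no part $l$. For $l=3$ and $\mu$ even this reads $\chi^2_\mu=2\chi^1_\mu$. For $l=4$ and $\mu$ odd it reads $\chi^2_\mu=\chi^1_\mu$. Proportionality is excluded by \eqref{orth}.
\end{proof}

For instance $\{(3),(2,1)\}$, $\{(4),(2,2)\}$ and $\{(6,1,1),(3,3,2)\}$ are $3$-pairs. The cores $\emptyset$, $(1)$, $(2,1)$, $(2,2)$ and $(3,1,1)$ give the $4$-pairs
\begin{equation}\label{small}
\begin{gathered}
\{(4),(3,1)\},\qquad\{(5),(3,2)\},\qquad\{(6,1),(4,3)\},\\
\{(6,2),(5,3)\},\qquad\{(7,1,1),(4,4,1)\}.
\end{gathered}
\end{equation}

\section{One self-conjugate partition}

For $l=3$ we have $r_2=-\frac32$, and a $3$-pair depends only on the parameter $r=r_1$. The value $r=-\hf$ gives $\{(3),(2,1)\}$. Otherwise $r=\hf$ or $r\ge\frac52$. If $C$ is the set of positive terms of $r,r-3,r-6,\dots$, we have then
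\[\la^1=W(r+3,r,r-3,\dots),\qquad \la^2=(C\cup\{\tfrac32\}\,|\,C\cup\{\tfrac32\}).\]
These pairs are already characterized by their zeros.

\begin{theorem}\label{even}
Suppose that $\be=\be'$, $\al\ne\be$ and $N^+(\al)=N^+(\be)$. Then $\{\al,\be\}$ is a $3$-pair.
\end{theorem}
\begin{proof}
The leading class of a self-conjugate partition is its principal class, so $\al\ne\al'$. We apply \eqref{weight} with $\rho$ the identity class. Since $\chi^\be$ vanishes on odd classes, we get
\begin{equation}\label{wts}
\wt_j(\al)\ge\wt_j(\be)\ \text{ for all } j,\qquad \wt_j(\al)=\wt_j(\be)\ \text{ for odd } j.
\end{equation}
Also, if $\al$ has exactly one $j$-hook and $\be$ has none, its removal must give a self-conjugate partition.

Suppose first that $\be^\circ$ is empty. Then $n$ is odd, and we may write $\al=(x\,|\,y)$ with $x>y$. The last observation, for $j=x-\hf$, gives $\al=(n)$. Hence $\chi^\be_{(n-2,1,1)}\ne0$, which forces $n=3$.

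Suppose now that $\be^\circ$ is not empty. Let $k>k_2$ be the first two parts of $h(\be)$, and $l=(k+k_2)/2$. Then $\be$ has two $l$-hooks, and no hook length strictly between $l$ and $k$. Since $k$ is odd, we have $N^+(\al^*)=N^+(\be^\circ)$. By induction either $\al^*=\be^\circ$, or $\{\al^*,\be^\circ\}$ is a $3$-pair with some parameter $r$. In the latter case $k_2=\max(2r,3)$. Below $h_{ij}$ denotes a hook length of $\al$.

\medskip\noindent\textit{First case: $\al$ has type I.} We have $h_{11}=k<2l$, so by \eqref{wts} $\al$ has at least two $l$-hooks. They lie in different rows and in different columns. Hence
\[h_{12}\ge l,\qquad h_{21}\ge l,\qquad h_{12}+h_{21}=k+h_{22}.\]

If $\al^*=\be^\circ$ or $r=-\hf$, then $h_{22}=k_2$ and $h_{12}=h_{21}$. For $\al^*=\be^\circ$ this gives $\al=\be$. For $r=-\hf$ it gives
\[\al\simeq(c+\tfrac52,\tfrac52\,|\,c+\hf,\hf),\qquad \be=(c+\tfrac32,\tfrac32\,|\,c+\tfrac32,\tfrac32),\qquad c\ge1.\]
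The hook lengths of $\al$ are then those of $\be$, with $c+1$ and $1$ replaced by $c+2$ and $2$. This contradicts \eqref{wts}, for $j=c+1$ if $c\ge2$, and for $j=3$ if $c=1$.

If $r>0$, we may write $\al=(x\,|\,y)\cdot(r+3\,|\,r)\cdot\nu$ with $\nu=\nu'$. The removal of the hook at $(2,1)$ gives $(x\,|\,r)\cdot\nu$. This partition is not self-conjugate and has no coordinate $r+3$. Any other hook of the same length lies in the first row, and its removal leaves the coordinate $r+3$ in place. By \eqref{orth} the part $h_{21}$ therefore occurs in $N^+(\al)$. Hence $h_{21}=l$.

Since $h_{22}=2r+3>k_2$, we have $h_{12}>l$. The removal of this hook gives $(r+3\,|\,y)\cdot\nu$, which must be self-conjugate. So $y=r+3$, $l=2r+6$ and $k=2l-k_2$.

If $r\ge\frac52$, then $x=r+9$ and $\al$ has a $9$-hook. But $\be=(r+6\,|\,r+6)\cdot\be^\circ$ is obtained from the $3$-core with parameter $r+3$ by raising each of $r_1,r_2,r_3$ by $3$. Its hook lengths divisible by $3$ are thus $3,3,3$, which contradicts \eqref{wts} for $j=9$. If $r=\hf$, then $\al=(8,5,1,1)$ and $\be=(6,3,3,1,1,1)$, which contradicts \eqref{wts} for $j=5$.

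\medskip\noindent\textit{Second case: $\al=W(w_1,\dots,w_m)$ has type II.} If $m=2$, then $(k,k_2)=(w_1-\hf,w_2+\hf)$ and $\be^\circ$ is a hook. By the beginning of the proof, $k_2\in\{1,3\}$. Moreover $\chi^\al$ is $\pm1$ on the even class $(k-1,k_2+1)$. Hence $l=k-1$, that is $k=k_2+2$. We obtain the $3$-pairs with parameters $\hf$ and $\frac52$.

If $m\ge3$, then $\al^*$ has type II. Therefore $r>0$ and
\[\al=W(w_1,r+3,r,r-3,\dots),\qquad k=w_1+r,\qquad h_{11}=k+3,\qquad h_{21}=2r+3.\]
Since $k$ is odd, $w_1-r$ is even and at least $4$. It is enough to prove $w_1=r+6$, which gives the $3$-pair with parameter $r+3$.

If $r\ge\frac52$, then $h_{11}<2l$. As before $h_{21}\ge l$, that is $w_1\le r+6$. For $w_1=r+4$ the length $2r+3$ occurs exactly once in $\al$ and not in $\be$. Its removal gives $W(r+4,r,r-3,\dots)$, which is not self-conjugate. This is a contradiction.

If $r=\hf$, then $\al$ has a hook of odd length $k-2$. For $k\ge9$ no hook length of $\be$ is divisible by $k-2$, contrary to \eqref{wts}. For $k=5$ we have $\al=(5,2,1,1)$ and $\be=(3,3,3)$, with $3$-weights $1$ and $3$. Hence $k=7$, as required.
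\end{proof}

\begin{theorem}\label{modulus}
Let $n\ge5$, and let $\varphi,\psi$ be irreducible characters of $A_n$ with $|\varphi|=|\psi|$. Then $\varphi=\psi$ or $\varphi=\overline\psi$.
\end{theorem}
\begin{proof}
By Theorem~\ref{abs} we may assume that $\psi=\chi^\be_+$. Since $\zeta_+\zeta_-\ne0$, the zeros of $\psi$ are those of $\chi^\be$ on $A_n$. Let $\varphi$ come from the partition $\al$.

If $\al\ne\be$, then $\{\al,\be\}$ is a $3$-pair by Theorem~\ref{even}. On a $3$-cycle we have $\chi^\al=-\chi^\be\ne0$. For $n\ge5$ this class is not $h(\be)$, so $|\varphi|=2|\psi|\ne0$ there, a contradiction.

If $\al=\be$ and $\varphi\ne\psi$, then $|\zeta_+|=|\zeta_-|$. This forces $\zeta_-=\overline{\zeta_+}$, hence $\varphi=\overline\psi$.
\end{proof}

\section{Hooks and contents}

The congruence of Section 4 does not reach all classes from the odd ones. We replace it by a quadratic invariant.

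\subsection{Generating functions}

Let $q$ be an indeterminate, and let a bar denote the substitution $q\mapsto1/q$. We write $[j]=q^j+q^{-j}$ and $\br j=q^j-q^{-j}$. The contents and the hook lengths of $\la$ are recorded by
\[C_\la=\sum_{(i,j)\in\la}q^{j-i},\qquad H_\la=\sum_{(i,j)\in\la}[h_{ij}].\]
Expanding in descending powers of $q$, we have
\[X_\la:=\sum_{x\in M(\la)}q^x=\br{\hf}^{-1}+\br\hf\, C_\la,\qquad X_{\la'}=-\overline{X}_\la.\]
We need the classical identity
\begin{equation}\label{HC}
H_\la=-X_\la\overline X_\la-\br\hf^{-2}=C_\la+\overline C_\la+\br\hf^2\,C_\la\overline C_\la.
\end{equation}
Indeed the terms with nonnegative exponent in $X_\la X_{\la'}=\sum_{i,j\ge1}q^{\la_i+\la'_j-i-j+1}$ are the $q^{h_{ij}}$ with $(i,j)\in\la$, and the right-hand side of \eqref{HC} is a Laurent polynomial invariant under the bar.

The second order term at $q=1$ gives $\sum h_{ij}^2=n^2+\sum(j-i)^2$. For $\la=(x\,|\,y)\cdot\ga$ and $k=x+y$, it follows that
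\begin{equation}\label{mom}
\sum_\la h_{ij}^2=\sum_\ga h_{ij}^2+\frac k4(x-y)^2+c(n,k),
\end{equation}
where $c(n,k)$ depends only on $n$ and $k$.

If $\la^*$ is obtained from $\la$ by removing a $k$-hook, the removed nodes have $k$ consecutive contents. Hence \eqref{HC} also gives
\begin{equation}\label{cong}
H_\la\equiv H_{\la^*}+2(1+q+\dots+q^{k-1})\pmod{q^k-1}.
\end{equation}
Modulo $q^k-1$, we have $[i]\equiv[j]$ exactly when $i\equiv\pm j\pmod k$, and the distinct classes $[j]$ are linearly independent.

\subsection{The invariant}

We call $\la=(P\,|\,Q)$ \textit{almost symmetric} if the symmetric difference $P\triangle Q$ has exactly two elements $u>v$. Then $u+v$ and $u-v$ are hook lengths of $\la$, with opposite parities. We denote the even one by $E(\la)$ and the odd one by $O(\la)$, and we set
\[K_\la=[E(\la)]-[O(\la)].\]
For any other partition we set $K_\la=0$.

\begin{lem}\label{inv}
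Suppose that $\al,\be$ are not self-conjugate and $|\chi^\al|=|\chi^\be|$ on $S_n\setminus A_n$. Then
\[H_\al+K_\al=H_\be+K_\be.\]
\end{lem}
\begin{proof}
Let $\la\ne\la'$. The class $l\cup\rho$ is odd when $\sgn\rho=(-1)^l$. By \eqref{orth} we have
\[2\sum_{\sgn\rho=(-1)^l}z_\rho^{-1}\big(\chi^\la_{l\cup\rho}\big)^2=m_l+(-1)^lc_l.\]
Here $m_l$ is the number of $l$-hooks of $\la$. The integer $c_l$ counts the pairs $(\ka,\ka')$ of conjugate partitions which both occur in the Murnaghan--Nakayama rule, weighted by the product of their signs.

Such a $\ka$ is obtained by one move from $M(\la)$, and by one move from $M(\la')$. Now
\[M(\la)\setminus M(\la')=\pm(P\setminus Q),\qquad M(\la')\setminus M(\la)=\pm(Q\setminus P).\]
So $c_l=0$ unless $\la$ is almost symmetric. In that case we may assume $u\in P$. The move from $M(\la)$ must lower one of $\pm u$ to one of $\pm v$, so it is $u\to v$ or $u\to-v$. Both give a self-conjugate partition. Thus $c_l=1$ for $l=u\pm v$, and $c_l=0$ otherwise.

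Hence $m_l+(-1)^lc_l$ is the coefficient of $[l]$ in $H_\la+K_\la$.
\end{proof}

In particular, under the same hypothesis,
\begin{equation}\label{sig}
\sigma(\al)=\sigma(\be),\qquad\text{where}\quad \sigma(\la)=\sum h_{ij}^2+E(\la)^2-O(\la)^2,
\end{equation}
the last two terms being omitted if $\la$ is not almost symmetric.

\begin{lem}\label{add}
Let $\ga\ne\ga'$, $\la=(x\,|\,y)\cdot\ga$ and $k=x+y$. Suppose that $\la$ is almost symmetric. Then so is $\ga$, we have $k>E(\ga)+O(\ga)$, and one of the following holds.
\begin{itemize}
\item[(a)] We have $x=y$ and $K_\la=K_\ga$.
\item[(b)] The smaller of $x,y$ is the element $u$ attached to $\ga$. Then
\[\{E(\la),O(\la)\}=\{k-E(\ga),k-O(\ga)\},\qquad K_\la\equiv(-1)^kK_\ga\pmod{q^k-1}.\]
\end{itemize}
For given $\ga$ and $k$, each case allows at most one $\la$. In both cases $K_\la\not\equiv0$ modulo $q^k-1$.
\end{lem}
\begin{proof}
Let $\ga=(P\,|\,Q)$. If $x=y$ the symmetric difference is unchanged. Suppose that $x>y$, the other case being similar. Then $x$ enters the symmetric difference. So does $y$, unless $y\in P$, in which case $y$ leaves it. Since $|P\triangle Q|\ge2$, we must have $|P\triangle Q|=2$ and $y\in P$. As $y$ exceeds every element of $Q$, we have $y=u$. The new pair is $\{k-u,v\}$.

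In both cases $k>2u=E(\ga)+O(\ga)$, whence $[E(\ga)]\not\equiv[O(\ga)]$.
\end{proof}

Finally consider a $4$-pair $\{\la^1,\la^2\}$ with core $\ka$. Both partitions are almost symmetric, with $\{u,v\}=\{r_i+4,|r_i|\}$. Writing $O_i=O(\la^i)$, and using Lemmas~\ref{fam} and~\ref{inv}, we have
\begin{equation}\label{four}
E(\la^i)=4,\qquad O_i=2r_i+4,\qquad H_{\la^1}-H_{\la^2}=[O_1]-[O_2].
\end{equation}
If $\ka\ne\emptyset$, then $\la^1=(r_1+4\,|\,r_1)\cdot\ka^\circ$ has type II for $\ep=-1$.

\section{Odd permutations}

\begin{theorem}\label{odd}
Suppose that $\al\not\simeq\be$, that neither partition is self-conjugate, and that $|\chi^\al|=|\chi^\be|$ on $S_n\setminus A_n$. Then $\{\al,\be\}$ is a $4$-pair.
\end{theorem}

The proof is by induction on $n$, and occupies this section. Suppose that $\al$ and $\be$ have exactly one $l$-hook each, and that the part $l$ occurs in $N^-(\al)$. Let $\hat\al,\hat\be$ be the results of their removal. By Theorem~\ref{abs} for even $l$, and by induction for odd $l$,
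\begin{equation}\label{ind}
\text{either }\hat\al\simeq\hat\be,\quad\text{or $l$ is odd and $\{\hat\al,\hat\be\}$ is a $4$-pair.}
\end{equation}
This applies to the largest part $k$ of the common leading class, with removals $\al^*,\be^*$. From now on $\equiv$ denotes congruence modulo $q^k-1$. Lemma~\ref{inv} and \eqref{cong} give
\begin{equation}\label{star}
K_\al-K_\be\equiv H_{\be^*}-H_{\al^*}.
\end{equation}
By Lemma~\ref{basic}(i) we may assume that $\be$ has type I.

\subsection{Two partitions of type I}

We write $\al=(x\,|\,y)\cdot\ga$ and $\be=(x_1\,|\,y_1)\cdot\delta$, with $x+y=x_1+y_1=k$. Let $D=|x-y|$ and $D_1=|x_1-y_1|$. When $\ga\simeq\delta$ we may assume $\ga=\delta$.

\medskip\noindent\textit{Case 1: $\ga=\delta=\ga'$.} Since $\chi^\ga$ vanishes on odd classes, $k$ is even. Both $\al$ and $\be$ are almost symmetric with $E=k$, and $O(\al)=D$, $O(\be)=D_1$. By \eqref{mom} and \eqref{sig} we have
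\[(k/4-1)(D^2-D_1^2)=0.\]
Since $\al\not\simeq\be$, we get $k=4$ and $\{D,D_1\}=\{1,3\}$. One of the four coordinates is $\hf$, so $\ga$ is empty. This is the first pair in \eqref{small}.

\medskip\noindent\textit{Case 2: $\ga=\delta\ne\ga'$.} By \eqref{star} we have $K_\al\equiv K_\be$. By Lemma~\ref{add}, either both partitions are almost symmetric, or neither is.

If neither is, then $H_\al=H_\be$, and \eqref{mom} gives $D=D_1$. Thus $\be=(y\,|\,x)\cdot\ga$ with $x\ne y$. But $X_\al=X_\ga+q^x-q^{-y}$, and \eqref{HC} yields
\[H_\al-H_\be=-(X_\ga-X_{\ga'})([x]-[y])\ne0.\]

If both are, we may assume that $\al$ is in case (b) of Lemma~\ref{add}, and $\be$ in case (a). The congruence shows that $k$ is even. With $E=E(\ga)$ and $O=O(\ga)$, relation \eqref{sig} reads
\[kD^2/4+(k-E)^2-(k-O)^2=E^2-O^2,\]
that is $D^2=8(E-O)$. This is impossible, because $E-O$ is odd.

\medskip\noindent\textit{Case 3: $\{\ga,\delta\}$ is a $4$-pair, with core $\ka$.} Here $k$ is odd. The numbers $O(\ga)$ and $O(\delta)$ are odd, distinct and smaller than $k$, so $[O(\ga)]\not\equiv[O(\delta)]$. By Lemma~\ref{add} we have $K_\al\equiv\eta K_\ga$, where $\eta=1$ in case (a), $\eta=-1$ in case (b), and $\eta=0$ if $\al$ is not almost symmetric. Similarly $K_\be\equiv\eta_1K_\delta$. By \eqref{four}, relation \eqref{star} becomes
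\[(1-\eta)\big([O(\ga)]-[4]\big)\equiv(1-\eta_1)\big([O(\delta)]-[4]\big).\]
Both sides must vanish. Thus $\eta=1$ or $k=O(\ga)+4$, and similarly for $\eta_1$.

Suppose that $\eta=\eta_1=1$. Then $H_\al-H_\ga=H_\be-H_\delta$ by Lemma~\ref{inv}. Since $X_\al=X_\ga+\br{k/2}$ and $X_\be=X_\delta+\br{k/2}$, formula \eqref{HC} gives $X_\ga-\overline X_\ga=X_\delta-\overline X_\delta$. But
\[X_\ga-\overline X_\ga=2X_\ka+\br2\,[O(\ga)/2],\]
and the same holds for $\delta$. This contradicts $O(\ga)\ne O(\delta)$.

By symmetry we may now assume $k=O(\ga)+4$ and $\eta_1=1$. Lemma~\ref{add} shows that $\eta=0$. The relation $\sigma(\al)-\sigma(\ga)=\sigma(\be)-\sigma(\delta)$ reads $kD^2/4=16-O(\ga)^2$, that is $D^2=4(4-O(\ga))$. Hence $O(\ga)=3$, $D=2$ and $k=7$.

If $\ka$ were not empty, we would have $\ga\simeq\la^2$, $r_2=-\hf$ and $r_3=-\frac72$. Then $r_1\ge\frac32$ and $O(\delta)\ge7$, which is excluded. So $\ga\simeq(4)$ and $\delta\simeq(3,1)$, which gives $\al\simeq(5,5,1)$ and $\be\simeq(4,4,2,1)$. On the odd class $(6,1^5)$ these characters have absolute values $1$ and $4$, a contradiction.

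\subsection{One partition of type II}

Let $\al=W(w_1,\dots,w_m)$ and $\be=(x\,|\,y)\cdot\delta$. The class $h(\al)$ is even, so $w_1+w_2$ is odd. We set
\[e=w_1-w_2,\qquad f=w_1+w_2-k.\]
Thus $e$ is even. We have $f=w_2-w_3$ if $m\ge3$, and $f=w_2+\hf$ if $m=2$. Moreover
\[K_\al=[e]-[k+f]\equiv[e]-[f].\]

\medskip\noindent\textit{Case 4: $\{\al^*,\delta\}$ is a $4$-pair, with core $\ka$.} Here $k$ is odd. Lemma~\ref{lead} gives $\{E(\al^*),O(\al^*)\}=\{f,k-e\}$, so $f=4$ and $O(\al^*)=k-e$. We claim that $\al^*\simeq\la^1$. For $m=2$ this is clear, since $\al^*\simeq(4)$. For $m\ge3$ the partition $\al^*$ has type II, so $\ka\ne\emptyset$ and the claim follows from Lemma~\ref{basic}(i). In both cases $w_2=r_1+4$ and $\al^\circ=\ka$, and we may take $\delta=\la^2$.

By \eqref{four} and \eqref{star} we have
\[K_\be\equiv2[e]-[4]-[O_2].\]
Now $[e]\equiv[O_1]\not\equiv[O_2]$, and $K_\be$ has at most one positive term. Hence $[e]\equiv[4]$, that is $e=4$. Then $K_\be\equiv K_\delta\not\equiv0$, and Lemma~\ref{add} gives $x=y=k/2=r_1+4$.

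Therefore $\al$ and $\be$ are obtained from the self-conjugate $4$-core $(r_1+4\,|\,r_1+4)\cdot\ka$ by raising respectively $r_1+4$ and $r_2$ by $4$. They form a $4$-pair.

\medskip\noindent\textit{Case 5: $\al^*\simeq\delta$ and $m\ge3$.} We may take $\delta=W(w_2,\dots,w_m)$, so that
\[x=w_2+s,\qquad y=w_3+t,\qquad s+t=e.\]
By \eqref{star} we have $K_\be\equiv[e]-[f]$. Since $e+f<k$, this vanishes only if $e=f$. Let
\[\ka=(w_2,\dots,w_m\,|\,w_2,\dots,w_m).\]
Then $\al$ is obtained from $\ka$ by raising $w_2$ by $e$. According to Lemma~\ref{add} there are three possibilities.

If $x=y$, then $e=2s+f$, so $f$ is even and $f\ne e$. We get $K_\be=K_\delta\equiv[f]-[e]$, a contradiction.

If $y=w_2$, then $x=w_3+e$, and $\be$ is obtained from $\ka$ by raising $w_3$ by $e$. Put $U=[w_2+e/2]$ and $V=[w_3+e/2]$. Since $\overline X_\ka=-X_\ka$, formula \eqref{HC} gives
\[H_\al-H_\be=X_\ka\,\br{e/2}\,(U-V),\qquad K_\al-K_\be=V^2-U^2.\]
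By Lemma~\ref{inv} we obtain
\[X_\ka\,\br{e/2}=U+V.\]
The limit at $q=1$ gives $e=4$. Then $(q^4-1)X_\ka$ has no negative coefficient, which means that $\ka$ has no $4$-hook. So $\{\al,\be\}$ is a $4$-pair.

It remains to exclude that $\be$ is not almost symmetric. In that case $e=f$, and $k=2f+2w_3$ is odd. By Lemma~\ref{inv} the hook lengths of $\be$ are those of $\al$, with $k+f$ replaced by $f$. Let $g=\min(s,t)$, and let $l=k-g$ be the second largest hook length of $\be$. We have $l>k-e>f$, and the hooks of $\al$ outside its first row have length at most $k-e$. So both partitions have exactly one $l$-hook. In particular $s\ne t$ and $f>2g$.

The removal $\hat\al$ is obtained from $\ka$ by lowering $w_2$ to $g-w_3$. It is almost symmetric, with $\{u,v\}=\{w_2,|w_3-g|\}$. Thus $f+g$ is one of $E(\hat\al),O(\hat\al)$. The removal $\hat\be$ is almost symmetric, with $\{u,v\}$ equal to $\{w_2,w_3+g\}$ or to $\{w_2+g,w_3\}$. Hence $\hat\al\not\simeq\hat\be$. By \eqref{ind} they form a $4$-pair and $l$ is odd. Then $g$ is even and $f+g=E(\hat\al)=4$. This contradicts $f>2g\ge4$.

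\medskip\noindent\textit{Case 6: $\al^*\simeq\delta$ and $m=2$.} We may take
\[\be=(w_2+s,w_2\,|\,\hf+t,\hf),\qquad s+t=k-f=e-1.\]
For each of the $e$ integers $l$ with $f\le l\le k$, the character $\chi^\al$ is $\pm1$ on the odd class with parts $l$ and $n-l$. Since $\be$ has two diagonal nodes, $\chi^\be$ can be nonzero there only if $l$ is one of its four hook lengths $h_{ij}$ with $i,j\le2$. Hence $e=4$, $\al=(f+4,1^{f-1})$ and $\{s,t\}=\{1,2\}$.

If $(s,t)=(2,1)$, then $\be=(f+2,f+1)$. For $f=1,2$ the pair appears in \eqref{small}. For $f\ge3$ we have $K_\be=0$, and each of the lengths $f$ and $f+1$ occurs twice in $\be$ and once in $\al$. As $K_\al$ has only one positive term, this contradicts Lemma~\ref{inv}.

If $(s,t)=(1,2)$, then $\be=(f+1,f+1,1)$. For $f=1,3$ the pair appears in \eqref{small}, up to conjugation. For $f=2$, on the odd class $(2,2,2,1)$ we have $\chi^{(6,1)}=0$, whereas $\chi^{(3,3,1)}\ne0$ by \eqref{weight}. For $f\ge4$ we remove the unique hooks of length $f+2$, and obtain $(f,1)'$ and $(f+1)$. So on the odd class $(f+2,f-2,2,1)$ we have $\chi^\al=0$ and $\chi^\be=\pm1$.

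This completes the proof of Theorem~\ref{odd}.\qed

\section{The classification}

\begin{theorem}\label{class}
Let $\al,\be$ be partitions of $n$.
\begin{itemize}
\item[(i)] The characters $\chi^\al,\chi^\be$ are semiproportional on $A_n$ if and only if $\al\not\simeq\be$ and both are obtained by adding a $3$-hook to the same self-conjugate $3$-core.
\item[(ii)] They are semiproportional on $S_n\setminus A_n$ if and only if $\al\not\simeq\be$ and both are obtained by adding a $4$-hook to the same self-conjugate $4$-core.
\end{itemize}
\end{theorem}
\begin{proof}
The conditions are sufficient by Lemma~\ref{fam}. Conversely let $\chi^\al,\chi^\be$ be semiproportional on $S_n^\ep$. They are not proportional there, so $\al\not\simeq\be$ and $N^\ep(\al)=N^\ep(\be)\ne\emptyset$.

If $\ep=1$, Lemma~\ref{basic}(ii) and Theorem~\ref{abs} show that one of the partitions is self-conjugate, and Theorem~\ref{even} applies. If $\ep=-1$, neither partition is self-conjugate, and we conclude by Lemma~\ref{basic}(ii) and Theorem~\ref{odd}.
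\end{proof}

\begin{remark}
In (i) one of the two restrictions to $A_n$ is reducible. This is why these pairs do not contradict Theorem~\ref{main}.
\end{remark}

\section{Final remark}

On the whole group $S_n$, two distinct irreducible characters are semiproportional as soon as they have the same zeros~\cite{B1}. Theorem~\ref{even} shows that this remains true for their restrictions to $A_n$ when one partition is self-conjugate.

It is not true in general. On $A_6$ the characters $\chi^{(5,1)}$ and $\chi^{(3,3)}$ both vanish only on the $5$-cycles, and their quotient takes the three values $1$, $-2$ and $-\hf$. We have not classified the pairs with equal zeros on a coset when neither partition is self-conjugate.

\begin{thebibliography}{9}
\bibitem{B1}
V.\ A.\ Belonogov, \emph{On the irreducible characters of the groups $S_n$ and $A_n$}, Siberian Math. J. \textbf{45} (2004), 806--820.
\bibitem{B2}
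V.\ A.\ Belonogov, \emph{Zeros in tables of characters for the groups $S_n$ and $A_n$}, I and II, Algebra and Logic \textbf{44} (2005).
\bibitem{B3}
V.\ A.\ Belonogov, \emph{Irreducible characters with equal roots in the groups $S_n$ and $A_n$}, Algebra and Logic \textbf{46} (2007).
\bibitem{B4}
V.\ A.\ Belonogov, \emph{Irreducible characters of the group $S_n$ that are semiproportional on $A_n$}, Algebra and Logic \textbf{47} (2008).
\bibitem{B5}
V.\ A.\ Belonogov, \emph{On irreducible characters of the group $S_n$ that are semiproportional on $A_n$ or $S_n\setminus A_n$}, I--VII, Trudy Inst. Mat. Mekh. UrO RAN (2008--2011).
\bibitem{CP}
T.\ Y.\ Chow, J.\ Paulhus, \emph{Algorithmically distinguishing irreducible characters of the symmetric group}, Electron. J. Combin. \textbf{28} (2021).
\bibitem{JK}
G.\ James, A.\ Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, Reading, 1981.
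\bibitem{Ma}
I.\ G.\ Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.
\bibitem{Wi}
M.\ Wildon, \emph{Character values and decomposition matrices of symmetric groups}, J. Algebra \textbf{319} (2008), 3382--3397.
\end{thebibliography}
\end{document}
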